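\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qu}[theorem]{Open problem}

\let\leq\leqslant
\let\geq\geqslant

\title{Minimally non-Ramsey size-linear graphs from four cycles and an apex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wigderson proved that infinitely many graphs fail to be Ramsey size-linear although all of their proper subgraphs are Ramsey size-linear. We give a simpler, self-contained proof, which needs neither the Lov\'asz local lemma nor the existence of graphs with large girth and average degree at least $4$. The examples are found inside an explicit graph: four long cycles through a common vertex, together with an apex.
\end{abstract}

The \emph{Ramsey number} $r(G,H)$ is the smallest $N$ for which no red/blue coloring of the edges of $K_N$ avoids both a red $G$ and a blue $H$. Following Erd\H os, Faudree, Rousseau, and Schelp \cite{EFRS}, we call $G$ \emph{Ramsey size-linear} if\footnote{Throughout, $v(\cdot)$ counts vertices and $e(\cdot)$ counts edges. The \emph{cone} $K_1+F$ is obtained from $F$ by adding one vertex, the \emph{apex}, adjacent to every vertex of $F$.} $r(G,H)=O_G(e(H))$ as $H$ ranges over the graphs without isolated vertices. This property passes to subgraphs, so it is determined by the graphs that lack it while all of their proper subgraphs have it. These graphs are called \emph{minimally non-Ramsey size-linear}. One of them is $K_4$, and the authors of \cite{EFRS} asked whether there are infinitely many.

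Wigderson \cite{Wigderson} showed that there are. He starts with a graph of large girth and average degree at least $4$. It is not Ramsey size-linear, by a bound from \cite{EFRS,Spencer} that is proved with the local lemma. Its small subgraphs are forests, which are Ramsey size-linear by a theorem of Chv\'atal \cite{Chvatal}. Hence a minimal non-Ramsey size-linear subgraph must be large.

We keep his idea of passing to a minimal subgraph, but apply it to a much simpler graph. The starting graph needs a little more than two edges per vertex, and it takes work to achieve this without creating short cycles. But short cycles are harmless if they all pass through one apex. The apex supplies one edge per vertex and a spanning tree supplies another, so only a constant number of further edges are needed.

Accordingly, for $k\geq 3$, let $F_k$ consist of four cycles of length $k$ that share one vertex and are otherwise disjoint, and let $G_k=K_1+F_k$.

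\begin{theorem}\label{thm:main}
For every $k\geq 3$, the graph $G_k$ has a minimally non-Ramsey size-linear subgraph with at least $k$ vertices. In particular, there are infinitely many minimally non-Ramsey size-linear graphs.
\end{theorem}

The proof uses one greedy embedding and one union bound. Both lemmas below go back to \cite{EFRS}, and what is new here is their application to $G_k$. We prove them in full.

\begin{lemma}\label{lem:cone}
If $F$ is a forest, then $K_1+F$ is Ramsey size-linear.
\end{lemma}

\begin{proof}
Let $t=v(F)$, and let $H$ have $m$ edges and no isolated vertices, so that $v(H)\leq 2m$. Consider a coloring of $K_{2tm+2m}$ with no red $K_1+F$, and let $s$ be the order of a largest blue clique. We find a blue $H$.

First, every vertex has at most $ts$ red neighbors. Indeed, its red neighborhood $U$ contains no red $F$. Since $F$ embeds greedily in any graph of minimum degree at least $t$, each nonempty subset of $U$ has a vertex with fewer than $t$ red neighbors in that subset. Repeatedly pick such a vertex from what remains of $U$, and remove it along with its red neighbors. The picked vertices form a blue clique and each step removes at most $t$ vertices, so $|U|\leq ts$.

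Now embed the vertices of $H$ in order of non-increasing degree, placing the first $s$ of them (or all, if there are fewer) in a largest blue clique. Each later vertex $x$ has degree at most $2m/s$, so the images of its embedded neighbors have at most $(2m/s)\cdot ts=2tm$ red neighbors in total. Fewer than $2m$ vertices are occupied. Thus some unoccupied vertex is joined in blue to all of these images, and we place $x$ there.
\end{proof}

The first step of this proof is the usual argument for Chv\'atal's bound \cite{Chvatal}. The second is a standard embedding, used in a similar form by Brada\v c, Gishboliner, and Sudakov \cite[Section 2]{BGS}. For the next lemma, Erd\H os's random coloring \cite{Erdos} suffices, with no alteration.

\begin{lemma}\label{lem:dense}
If $e(G)>2v(G)$, then $G$ is not Ramsey size-linear.
\end{lemma}

\begin{proof}
Fix $a,b$ with $v(G)/e(G)<a<b<1/2$, and let $n=\lceil N^b\rceil$. Color each edge of $K_N$ independently, red with probability $p=N^{-a}$ and blue otherwise. The probability of a red $G$ or a blue $K_n$ is at most
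\[
N^{v(G)}p^{e(G)}+N^n(1-p)^{\binom n2}\leq N^{v(G)-a\,e(G)}+\bigl(N\exp(-p(n-1)/2)\bigr)^n.
\]
This tends to $0$ as $N\to\infty$, because $a\,e(G)>v(G)$ and $p(n-1)\geq N^{b-a}-1$. So $r(G,K_n)>N$ for all large $N$, whereas $e(K_n)=O(N^{2b})=o(N)$.
\end{proof}

The theorem now follows by counting the edges of $G_k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $F_k$ has $4k-3$ vertices and $4k$ edges, so $v(G_k)=4k-2$ and $e(G_k)=8k-3>2v(G_k)$. By Lemma~\ref{lem:dense}, $G_k$ is not Ramsey size-linear, so it has a minimally non-Ramsey size-linear subgraph $G$. By Lemma~\ref{lem:cone}, $G$ is not contained in the cone over a forest. Hence $G$ contains a cycle of $F_k$, and every such cycle has $k$ vertices.
\end{proof}

Wigderson's argument yields examples of arbitrarily large girth, which ours does not. On the other hand, cones give control over the number of vertices: the example above has between $k$ and $4k-2$. One can say more by quoting the sharp form of Lemma~\ref{lem:dense}, namely that no graph $G$ with $v(G)\geq 3$ and $e(G)\geq 2v(G)-2$ is Ramsey size-linear \cite[Corollary 1]{EFRS}. This applies to the wheel $K_1+C_{n-1}$, which has $n$ vertices and $2n-2$ edges. By Lemma~\ref{lem:cone}, a minimally non-Ramsey size-linear subgraph of the wheel contains the whole rim. It also contains the apex, since a cycle lies in the cone over a path. Therefore, \emph{for every $n\geq 4$ there is a planar minimally non-Ramsey size-linear graph with exactly $n$ vertices}.

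We do not know which spokes this subgraph retains, so we have not solved Wigderson's problem of exhibiting an example other than $K_4$. A positive answer to the following question would solve it, by showing that the wheel itself is minimal.

\begin{qu}
Is there an $n\geq 5$ for which deleting one spoke from $K_1+C_{n-1}$ leaves a Ramsey size-linear graph?
\end{qu}

For $n=5$ the resulting graph is $K_4$ with one edge subdivided, a case already raised in \cite{EFRS} and studied in \cite{BGS}.

\end{document}
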